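\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\begin{document}
\title{A Sharp Form of the Polynomial Meinardus Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the twisted Dirichlet series may grow in Parry's polynomial version of Meinardus' theorem, and we settle his conjecture on its two auxiliary assumptions. The proof gives a formula which needs no analytic continuation and which covers partitions into powers, primes and Beatty numbers.
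\end{abstract}
\maketitle

Let $S$ be a set of positive integers, and give each partition of $n$ into $j$ parts from $S$ the weight $z^j$. The total weight is a polynomial $Q_n(z)$, and if $a_m$ is the indicator function of $S$ then
\[P(z,q)=1+\sum_{n=1}^\infty Q_n(z)q^n=\prod_{m=1}^\infty\frac{1}{(1-zq^m)^{a_m}}.\]
In this paper $(a_m)$ is any complex sequence of at most polynomial growth, and $z$ lies in the open unit disk $\D$. We write $s=\sigma+it$ and $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\mathbb{Z}$. Powers are principal and fractions $h/k$ are in lowest terms.

For $z=1$ and $a_m\ge0$ the standard tool is the theorem of Meinardus \cite{Me}, extended for instance in \cite{GSE,DT,OY}. For complex $z$ the dominant singularity need not be $q=1$. The sequence $a_m=1$ was treated by Wright \cite{Wr} for $z>0$, by Boyer and Goh \cite{BG} in $\D$, and by Bridges, Franke and Garnowski \cite{BFG} at roots of unity. The general theorem in $\D$ is due to Parry \cite{Pa}, and it underlies the study of zeros in \cite{BP}.

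To state it, fix $-1<\sigma_0<0<s_0<c$ and put $D_\theta(s)=\sum_m a_me(m\theta)m^{-s}$ for $\theta=h/k\in\QZ$. Parry assumes the following.
\begin{enumerate}
\item[(1)] Every $D_\theta(s)$ is absolutely convergent for $\sigma>c$.
\item[(2)] Every $D_\theta(s)$ extends holomorphically to $\sigma\ge\sigma_0$, apart from at most a simple pole at $s_0$, with residue $A(\theta)$.
\item[(3)] For some $C_1,C_2>0$ we have $|(s-s_0)D_{h/k}(s)|\le C_1(1+|t|)^{C_2}k^{s_0+|\sigma|}$ on $\sigma_0\le\sigma\le c$.
\end{enumerate}
Define
\begin{equation}\label{Phi}
\Phi_\theta(z)=\Gamma(s_0+1)\sum_{l=1}^\infty\frac{A(l\theta)z^l}{l^{s_0+1}},\qquad L_\theta(z)=\Phi_\theta(z)^{\frac1{s_0+1}},
\end{equation}
and
\begin{align*}
\omega_{\theta,n}(z)&=e(-n\theta)\exp\Big(\sum_{l=1}^\infty\frac{D_{l\theta}(0)z^l}{l}\Big),\\
M_n(\theta,L)&=\omega_{\theta,n}(z)\sqrt{\frac{L}{2\pi(s_0+1)n^{\frac{s_0+2}{s_0+1}}}}\exp\Big(\frac{s_0+1}{s_0}n^{\frac{s_0}{s_0+1}}L\Big).
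\end{align*}
Fix a nonempty open set $\Omega\subset\D$, and call $\theta$ and $\theta_0$ equivalent if $\Re L_\theta=\Re L_{\theta_0}$ throughout $\Omega$. The \emph{phase} $R(\theta_0)$ consists of the $z\in\Omega$ with $\Re L_{\theta_0}(z)>\Re L_\theta(z)$ for all $\theta$ not equivalent to $\theta_0$. On a compact set $X\subset R(\theta_0)$ Parry makes two more assumptions.
\begin{enumerate}
\item[(4)] $\Re L_{\theta_0}$ lies between two positive constants on $X$.
\item[(5)] $\Re L_{h/k}\to0$ uniformly on $X$ as $k\to\infty$.
\end{enumerate}

\begin{theorem}[Parry]\label{Parry}
Assume (1)--(5), and let $\mu_1=\min(-\sigma_0,s_0/2)/(s_0+1)$. If $\Phi_{\theta_0}$ takes no negative value on $X$, then
\[Q_n(z)=\sum_\theta M_n(\theta,L_\theta(z))\big(1+O(n^{-\mu_1})\big)\]
on $X$, the sum being over the $\theta$ equivalent to $\theta_0$. If $\Phi_{\theta_0}$ is negative throughout $X$, the corresponding terms with $\overline{L_\theta(z)}$ must be added.
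\end{theorem}

Parry conjectured \cite[Section 2]{Pa} that (4) and (5) can be relaxed, and perhaps replaced by the condition that $(a_m)$ has infinite support. We show that (5) is always redundant, and that for $s_0\ge1$ assumption (4) can be replaced by the condition that some residue is nonzero. For $s_0<1$ it is redundant in the interior of every phase with $L_{\theta_0}\not\equiv0$. Examples show that these qualifications are needed, so infinite support alone is not enough.

That leaves (3), and our main result gives the exact range of exponents to which it can be weakened. The resulting formula is uniform across phase boundaries and branch cuts.

\section{Statement of Main Theorem}

Put $\rho=s_0-\sigma_0$, and let $\beta>0$ and $\gamma>\frac12$. We replace (3) by two conditions.
\begin{enumerate}
\item[(3a)] Each $D_\theta(s)$ grows at most polynomially as $|t|\to\infty$ in $\sigma\ge\sigma_0$. No uniformity in $\theta$ is required.
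\item[(3b)] Uniformly in $h/k$ and $T\ge1$,
\[\frac1T\int_{-T}^T|D_{h/k}(\sigma_0+it)|\,dt\ll k^\beta T^{\gamma-\frac12}.\]
\end{enumerate}
Assumption (3) implies these with $\beta=\rho$ and $\gamma=C_2+\frac12$.

\begin{mydef}
A \emph{saddle} of $z$ is a pair $(\theta,L)$ with $\Re L>0$ and $L^{s_0+1}=\Phi_\theta(z)$. We put
\[\Lambda(z)=\sup_\theta\max(0,\Re L_\theta(z)).\]
\end{mydef}

\begin{theorem}\label{Main}
Assume (1), (2), (3a) and (3b), with
\begin{equation}\label{range}
\frac1\beta+\frac1{\max(\beta,\gamma)}>\frac1\rho.
\end{equation}
Then $A(h/k)\ll k^{\beta-2\rho}$, the function $\Lambda$ is continuous, and for every $z\in\D$
\[\limsup_{n\to\infty}n^{-\frac{s_0}{s_0+1}}\ln^+|Q_n(z)|=\frac{s_0+1}{s_0}\Lambda(z).\]
If $X\subset\D$ is compact and $0<\epsilon<\min_X\Lambda$, then uniformly on $X$
\begin{equation}\label{formula}
Q_n(z)=\sum_{(\theta,L)}M_n(\theta,L)\big(1+O(n^{-\mu_0})\big),\qquad \mu_0=\frac{\min(-\sigma_0,s_0)}{s_0+1},
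\end{equation}
where the sum is over the finitely many saddles of $z$ with $\Re L\ge\epsilon$.
\end{theorem}

Condition \eqref{range} cannot be improved, even on its boundary.

\begin{theorem}\label{Sharp}
Suppose that $\gamma\ge\rho$ and that \eqref{range} fails. Then there is a positive sequence $a_m\asymp m^{s_0-1}$ satisfying (1), (2), (3a), (3b), and a closed disk $X\subset R(0)$ (with $\Omega=\D$) on which (4) and (5) hold, such that
\[\limsup_{n\to\infty}n^{-\frac{s_0}{s_0+1}}\ln|Q_n(z)|>\frac{s_0+1}{s_0}\Lambda(z)\qquad\text{for every }z\in X.\]
If $\gamma>1$, this sequence even satisfies $D_{h/k}(\sigma_0+it)\ll k^\beta(1+|t|)^{\gamma-\frac12}$.

If $\gamma<\rho$, then (1), (2), (3a), (3b) force every residue to vanish.
\end{theorem}

\begin{remark}
For $\beta=\rho$, condition \eqref{range} holds for every $\gamma$, so Theorem \ref{Main} covers every sequence satisfying (1)--(3). For $\gamma\le2\rho$ it allows every $\beta<2\rho$, which is up to twice Parry's exponent. If the degree of growth in $t$ is unrestricted, Theorem \ref{Sharp} shows that his exponent $\rho$ cannot be raised at all.
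\end{remark}

\begin{corr}\label{Conj}
Assume (1)--(3), or just the hypotheses of Theorem \ref{Main}. Then (5) holds on every compact subset of $\D$. Assumption (4) and the conclusion of Theorem \ref{Parry} hold on a compact set $X\subset R(\theta_0)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $s_0\ge1$ and some residue is nonzero.
\item[(b)] $s_0<1$, $L_{\theta_0}\not\equiv0$, and $X$ lies in the interior of $R(\theta_0)$.
\end{enumerate}
If $s_0>1$ and some residue is nonzero, then $\Lambda>0$ on all of $\D\setminus\{0\}$.
\end{corr}

We deduce Theorem \ref{Main} from a statement in which no Dirichlet series appears. Let $g(q)=\sum_ma_mq^m$, so that
\begin{equation}\label{logP}
\ln P(z,q)=\sum_{l=1}^\infty\frac{z^l}{l}g(q^l),
\end{equation}
and put $f_\theta(z,w)=\ln P(z,e(\theta)e^{-w})$. Let $G$ be either $\QZ$ or $\RZ$. Let $V$ be a positive, continuous, decreasing function on $(0,\infty)$ such that $V(uy)/V(y)\to u^{-s_0}$ as $y\to0$, for each $u>0$. Define $y_n$ and $\lambda_n$ by
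\[\lambda_n=ny_n=V(y_n).\]
The basic case is $V(y)=y^{-s_0}$, where $y_n=n^{-1/(s_0+1)}$ and $\lambda_n=n^{s_0/(s_0+1)}$.

\begin{mydef}
The sequence $(a_m)$ is \emph{regular} if it satisfies (I), and \emph{tame} if it satisfies both (I) and (II).
\begin{enumerate}
\item[(I)] We have $g(q)\ll V(y)$ for $|q|=e^{-y}$ and $0<y\le1$. For each $\theta\in G$, the ratio $g(e(\theta)e^{-y})/V(y)$ has a limit as $y\to0$, denoted $\Gamma(s_0)A(\theta)$.
\item[(II)] For each $\epsilon>0$ there are a finite set $F\subset G$ and $K\ge1$ such that $|g(e(\vartheta)e^{-y})|\le\epsilon V(y)$ whenever $\vartheta\in\RZ$, $y\le1/K$ and $\dist(\vartheta,F)\ge Ky$.
\end{enumerate}
For a regular sequence, $\Phi_\theta$, $L_\theta$, $\Lambda$ and the saddles are defined as before, with $\theta\in G$.
\end{mydef}

\begin{prop}\label{Tame}
Assume (1), (2), (3a), (3b) and \eqref{range}, where now $\sigma_0$ may be any number in $(-1,s_0)$. Then $A(h/k)\ll k^{\beta-2\rho}$, and $(a_m)$ is tame with $G=\QZ$ and $V(y)=y^{-s_0}$. The numbers $A(\theta)$ in (I) are the residues.
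\end{prop}

In this generality the main term must be evaluated at an exact saddle point, as in the work of Roth and Szekeres \cite{RS} on unweighted partitions. Given a saddle $(\theta,L)$ and large $n$, we will see that the equation $f_\theta'(z,w)=-n$ has a unique solution $w_n$ with $w_n/y_n$ near $L$. Here primes denote derivatives in $w$. Put
\[T_n(\theta,L)=e(-n\theta)\frac{\exp(f_\theta(z,w_n)+nw_n)}{\sqrt{2\pi f_\theta''(z,w_n)}}.\]

\begin{theorem}\label{Saddle}
Let $(a_m)$ be tame.
\begin{enumerate}
\item[(a)] $\Lambda$ is continuous, and $\limsup_n\lambda_n^{-1}\ln^+|Q_n(z)|=\frac{s_0+1}{s_0}\Lambda(z)$ for all $z\in\D$.
\item[(b)] If $X\subset\D$ is compact and $0<\epsilon<\min_X\Lambda$, then uniformly on $X$
\[Q_n(z)=\sum_{(\theta,L)}T_n(\theta,L)\big(1+O(\lambda_n^{-1})\big),\]
the sum being over the finitely many saddles of $z$ with $\Re L\ge\epsilon$.
\item[(c)] If $G=\QZ$, $V(y)=y^{-s_0}$, and (1), (2), (3a) hold with $-1<\sigma_0<0$, then \eqref{formula} holds.
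\end{enumerate}
\end{theorem}

Tameness is exactly the condition under which finitely many arcs account for $Q_n(z)$ to every exponential order.

\begin{theorem}\label{Iff}
Let $(a_m)$ be regular and $0<r<1$. Then $(a_m)$ is tame if and only if for each $\epsilon>0$ there is a finite set $F\subset G$ such that, for every sufficiently large $K$,
\begin{equation}\label{HR}
Q_n(z)=\sum_{\theta\in F}\frac{e(-n\theta)}{2\pi i}\int_{y_n(\epsilon-iK)}^{y_n(\epsilon+iK)}e^{f_\theta(z,w)+nw}\,dw+O(e^{2\epsilon\lambda_n})
\end{equation}
uniformly for $|z|\le r$.
\end{theorem}

\begin{remark}
These results have three limitations. Where $\Lambda(z)=0$ we obtain only $\ln^+|Q_n(z)|=o(\lambda_n)$. The sequences in Theorem \ref{Sharp} are positive, but they are not indicator functions. The necessity in Theorem \ref{Iff} concerns the expansion \eqref{HR}, not its leading term alone.
\end{remark}

We will use three elementary properties of $V$. By monotonicity, $V(uy)/V(y)\to u^{-s_0}$ uniformly for $u\ge u_0>0$. Iterating the case $u=2$ gives $V(y)\ge y^{-s_0/2}$ for small $y$, so that $\ln(1/y)=o(V(y))$. The same iteration gives $V(y/v)\ll(1+v)^{s_0+1}V(y)$ for $y\le1$ and $v>0$.

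\section{Examples}

Tameness can be checked on the sums $S(x,\vartheta)=\sum_{m\le x}a_me(m\vartheta)$.

\begin{lemma}\label{sums}
Suppose that $S(x,\vartheta)\ll V(1/x)$ uniformly, and that $S(x,\theta)/V(1/x)\to A(\theta)/s_0$ for each $\theta\in G$. Suppose also that for each $\epsilon>0$ there are a finite $F\subset G$ and $K\geq 1$ such that $|S(x,\vartheta)|\le\epsilon V(1/x)$ whenever $x\ge K$ and $\dist(\vartheta,F)\ge K/x$. Then $(a_m)$ is tame.
\end{lemma}
\begin{proof}
We have $g(e(\vartheta)e^{-y})=\int_0^\infty S(v/y,\vartheta)e^{-v}dv$, and dominated convergence gives (I). Let $\epsilon<1$, $y\le\epsilon/K$ and $\dist(\vartheta,F)\ge Ky/\epsilon$. The range $v\le\epsilon$ contributes $O(\epsilon V(y))$ by the first hypothesis, and the range $v\ge\epsilon$ does so by the last.
\end{proof}

\subsection{The Sequence of Powers}
Let $a_m$ be the indicator function of the $d$-th powers, $d\ge2$. The distribution of the number of parts in residue classes was studied by Ciolan \cite{Ci}, and the polynomials were proposed for study in \cite[Section 3.1]{BCFR}.

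Put $s_0=1/d$, $N=x^{1/d}$ and $S_d(h,k)=\sum_{j=1}^ke(hj^d/k)$. We use the classical estimates of \cite[Chapters 2 and 4]{Va}. Uniformly in $\vartheta$, we have $S(x,\vartheta)=o(N)$ unless $\vartheta=h/k+\xi$ with $k$ and $x|\xi|$ at most $N^{1/100}$. In that case
\[S(x,\vartheta)=\frac{S_d(h,k)}{k}\int_0^Ne(\xi v^d)\,dv+o(N),\]
and the first term is $O(Nk^{-1/d}(1+x|\xi|)^{-1/d})$. By Lemma \ref{sums} the sequence is tame. Since $D_{h/k}(s)=k^{-ds}\sum_{j=1}^ke(hj^d/k)\zeta(ds,j/k)$, where $\zeta$ is the Hurwitz zeta function, (1), (2) and (3a) hold with
\begin{equation}\label{powers}
A(h/k)=\frac{S_d(h,k)}{dk},\qquad D_{h/k}(0)=\sum_{j=1}^ke\Big(\frac{hj^d}k\Big)\Big(\frac12-\frac jk\Big).
\end{equation}

\begin{theorem}
For partitions into $d$-th powers, \eqref{formula} holds with the values \eqref{powers} on every compact subset of $\D\setminus\{0\}$.
\end{theorem}
\begin{proof}
By Theorem \ref{Saddle} it suffices to rule out $\Lambda(z)=0$ with $z\ne0$. At such a point every $\Phi_\theta(z)$ lies in the closed convex sector $|\arg(-\phi)|\le(1-s_0)\pi/2$.

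For squarefree $k>1$ we have $(j^d,k)=(j,k)$. Hence $\sum_{(h,k)=1}S_d(h,k)$ is the sum of the Ramanujan sums $c_k(j)$ over a period, which is zero. So for squarefree $k$, averaging $\Phi_{h/k}(z)$ over $h$ leaves only the terms of \eqref{Phi} with $k\mid l$, and the average is a positive multiple of $z^k(1+O(|z|^k))$. Therefore $\Re z^k<0$ for all large squarefree $k$. Take $k=p,2p,3p$ with $p$ a large prime. This is a contradiction, since $\cos v$, $\cos2v$ and $\cos3v$ are never all negative.
\end{proof}

Theorem \ref{Parry} does not apply to this sequence. For $k=p^d$ with $p\nmid d$ prime we have $A(1/k)=k^{-s_0}/d$, whereas (3) would force $A(1/k)\ll k^{-\rho}$ by Proposition \ref{Tame}.

\subsection{The Sequence of Primes}
Let $a_m$ be the indicator function of the primes, $s_0=1$ and $V(y)=1/(y\ln(e+1/y))$. Fix a large constant $B$. By the theorems of Vinogradov and Siegel--Walfisz \cite[Chapter 3]{Va}, we have $S(x,\vartheta)\ln x=o(x)$ uniformly, unless $\vartheta=h/k+\xi$ with $k$ and $x|\xi|$ at most $(\ln x)^B$. In that case
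\[S(x,\vartheta)\ln x=\frac{\mu(k)}{\varphi(k)}\sum_{m\le x}e(m\xi)+o(x).\]
So the sequence is tame, with $A(h/k)=\mu(k)/\varphi(k)$.

Here $\Phi_0(z)=Li_2(z)$ and $\Phi_{1/2}(z)=Li_2(-z)$. Since $\Re(Li_2(z)/z)>0$, these cannot both lie in $(-\infty,0]$ when $z\ne0$. Thus Theorem \ref{Saddle}(b) applies on every compact subset of $\D\setminus\{0\}$.

\subsection{Beatty Sequences}
Let $\alpha>1$ be irrational and let $a_m$ be the indicator function of the numbers $\lfloor j\alpha\rfloor$. Then $a_m=\chi(m/\alpha)$, where $\chi$ is the indicator function of $(-1/\alpha,0)$ in $\RZ$. Approximate $\chi$ in $L^1$ by trigonometric polynomials and use the equidistribution of $m/\alpha$. Lemma \ref{sums} then shows that the sequence is tame with $G=\RZ$ and $V(y)=1/y$. We get $A(j/\alpha)=\int_{-1/\alpha}^0e(jv)\,dv$ for $j\in\mathbb{Z}$, and $A=0$ elsewhere.

Let $z=-r$ with $r>0$ small. Since $A(1/\alpha)$ is not real, $\Re L_{1/\alpha}(z)\gg\sqrt r$. At rational points $\Phi_{h/k}(z)=Li_2(z^k)/(\alpha k^2)$, so $\Re L_{h/k}(z)\ll r$. Hence none of the dominant singularities is a root of unity.

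\subsection{Two Degenerate Sequences}
The sequence $a_m=2^{-m}$ has infinite support and satisfies (1)--(3) with all residues zero. The main term of Theorem \ref{Parry} vanishes, although $Q_n(z)>0$ for $z>0$. So infinite support cannot replace (4).

When $s_0<1$, boundary points must be excluded in Corollary \ref{Conj}(b), even if all the weights and all the residues are positive. Let $r=1/100$ and put $A(h/k)=k^{-5}$ for $k\ne2$. Put
\[A(1/2)=\sum_{l\text{ even}}\frac{r^l}{l^{s_0+1}}\Big/\sum_{l\text{ odd}}\frac{r^l}{l^{s_0+1}}<r,\qquad a_m=m^{s_0-1}\sum_{\theta\in\QZ}A(\theta)e(-m\theta)>0.\]
The sequence $m^{s_0-1}$ satisfies (1)--(3) with $c=1$ (see Section \ref{SecSharp}), and $\sum A(h/k)k^2<\infty$. Hence $(a_m)$ satisfies (1)--(3), with residues $A(\theta)$.

By construction $\Phi_{1/2}(-r)=0$. For $k\ne2$, the bound $A(lh/k)\le l^5k^{-5}$ gives
\[\Phi_{h/k}(-r)\le\Gamma(s_0+1)k^{-5}\Big(-r+\sum_{l\ge2}l^4r^l\Big)<0,\]
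so $\Re L_{h/k}(-r)<0$. Thus $-r\in R(1/2)$, and the main term vanishes there. But $Q_n(-r)\ne0$ infinitely often. Indeed, by Lemma \ref{local} below, $P(-r,q)$ decays faster than any power of $1-q$ as $q\to1^-$, so it is not a polynomial.

\section{Proof of Proposition \ref{Tame}}

We work with $g_1(q)=\sum_mma_mq^m$, which avoids a pole at $s=0$. Let $y=\Re w>0$ and $Z=|w|/y$. By Mellin inversion,
\[g_1(e(h/k)e^{-w})=\frac1{2\pi i}\int_{\sigma=c+1}\Gamma(s+1)D_{h/k}(s)w^{-s-1}ds.\]
By (3a) we may move the line to $\sigma=\sigma_0$. Since $\frac\pi2-|\arg w|\ge1/Z$, Stirling's formula gives
\[\Gamma(s+1)w^{-s-1}\ll|w|^{-\sigma_0-1}(1+|t|)^{\sigma_0+\frac12}e^{-|t|/Z}\]
on the new line. Splitting dyadically and using (3b), we bound the new integral by a constant times
\[k^\beta|w|^{-\sigma_0-1}\sum_{T=1,2,4,\dots}T^{\sigma_0+1+\gamma}e^{-T/(2Z)}\ll k^\beta|w|^{-\sigma_0-1}Z^{\sigma_0+1+\gamma}.\]
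Therefore, whether or not \eqref{range} holds,
\begin{equation}\label{g1}
g_1(e(h/k)e^{-w})=\Gamma(s_0+1)A(h/k)w^{-s_0-1}+O(k^\beta y^{-\sigma_0-1}Z^\gamma).
\end{equation}

To bound the residues, we compare the expansions at two neighboring fractions. Choose $h',k'$ with $h'k-hk'=1$ and $k\le k'<2k$, and let $d=2\pi/(kk')$. Then $e(h/k)e^{-du}=e(h'/k')e^{-d(u+i)}$. Applying \eqref{g1} to both sides gives
\[A(h/k)u^{-s_0-1}-A(h'/k')(u+i)^{-s_0-1}\ll k^\beta d^\rho\ll k^{\beta-2\rho}\qquad(u=1,2).\]
The determinant of this system depends only on $s_0$. It is nonzero because $|u/(u+i)|$ takes different values at $u=1$ and $u=2$. Hence $A(h/k)\ll k^{\beta-2\rho}$. Note that \eqref{range} implies $\beta<2\rho$.

Next we cover the circle. Put $\gamma_1=\max(\beta,\gamma)$ and $\eta=\rho-\beta\gamma_1/(\beta+\gamma_1)$, so that \eqref{range} says $\eta>0$. Let $0<y\le1$ and $N=y^{-\gamma_1/(\beta+\gamma_1)}$. Given $\vartheta$, Dirichlet's theorem provides $h/k$ with $k\le N$ and $|\vartheta-h/k|\le1/(kN)$. For $w=y-2\pi i(\vartheta-h/k)$ we have $Z\le1+2\pi/(kNy)$, so
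\[k^\beta Z^\gamma\le k^\beta Z^{\gamma_1}\ll N^\beta+(Ny)^{-\gamma_1}=2y^{\eta-\rho}.\]
Now \eqref{g1} gives
\begin{equation}\label{cover}
y^{s_0+1}|g_1(e(\vartheta)e^{-y})|\ll k^{\beta-2\rho}Z^{-s_0-1}+y^\eta.
\end{equation}
In particular the left side is bounded for $y\le1$. It is trivially bounded for $y\ge1$.

Let $F_K$ be the set of fractions with denominator at most $K$. If $\dist(\vartheta,F_K)\ge Ky$, then $k>K$ or $Z\ge K$. If also $y\le1/K$, the left side of \eqref{cover} is therefore at most a number $\delta(K)$ which tends to zero as $K\to\infty$.

Finally, we use
\[g(e(\vartheta)e^{-y})=\int_y^\infty g_1(e(\vartheta)e^{-v})\,dv.\]
The integrand is $O(v^{-s_0-1})$, which gives the bound in (I), and \eqref{g1} gives the limits in (I). Suppose that $y\le K^{-2}$ and $\dist(\vartheta,F_K)\ge K^2y$. Splitting the integral at $v=Ky$ shows that it is $O((\delta(K)+K^{-s_0})y^{-s_0})$. This proves (II).\qed

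\section{Proof of Theorems \ref{Saddle} and \ref{Main}}

We first transfer (I) and (II) from $g$ to $\ln P$.

\begin{lemma}\label{local}
a) If $(a_m)$ is regular and $\theta\in G$, then
\[\frac{f_\theta(z,yu)}{V(y)}\to\frac{\Phi_\theta(z)}{s_0u^{s_0}}\qquad(y\to0),\]
locally uniformly for $z\in\D$ and $\Re u>0$.

b) Let $(a_m)$ be tame, $r<1$ and $\epsilon>0$. There are a finite set $F\subset G$ and $K\ge1$ such that $|\ln P(z,e(\vartheta)e^{-y})|\le\epsilon V(y)$ whenever $|z|\le r$, $y\le1/K$ and $\dist(\vartheta,F)\ge Ky$. In particular $|\Phi_\theta(z)|\le s_0\epsilon$ for $|z|\le r$ and $\theta\in G\setminus F$.
\end{lemma}
\begin{proof}
a) By (I), the functions $u\mapsto g(e(\theta)e^{-yu})/V(y)$ are locally bounded as $y\to0$, and they converge to $\Gamma(s_0)A(\theta)u^{-s_0}$ for $u>0$. By Vitali's theorem they converge locally uniformly in $\Re u>0$. This gives the limit of each term of \eqref{logP}. By the maximum principle the $l$-th term is $O(|z|^lV(y\Re u))$, so we may sum the limits.

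b) By the same bound, there is $l_0$ such that the terms with $l>l_0$ contribute at most $\epsilon V(y)/2$. Take $F_0,K_0$ from (II) with $\epsilon/(2l_0)$ in place of $\epsilon$. Let $K=l_0K_0$, and let $F$ be the set of $\theta$ such that $l\theta\in F_0$ for some $l\le l_0$. For $l\le l_0$ we have $\dist(l\vartheta,F_0)\ge l\dist(\vartheta,F)\ge K_0ly$. So each of the first $l_0$ terms is at most $\epsilon V(y)/(2l_0)$ in modulus. The last assertion follows from a).
\end{proof}

The function $\ell(\phi)=\max(0,\Re\phi^{1/(s_0+1)})$ is continuous on $\mathbb{C}$. By Lemma \ref{local}, for a tame sequence $\Lambda=\sup_\theta\ell(\Phi_\theta)$ is continuous, and the supremum is attained. The next lemma is essentially due to Parry \cite[Section 4]{Pa}.

\begin{lemma}\label{line}
The equation $L^{s_0+1}=\phi$ has a solution with $\Re L>0$ if and only if $\ell(\phi)>0$, and then $\ell(\phi)$ is the largest real part of such a solution. For $x>0$,
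\[\sup_{\Re u=x}\Re(\phi u^{-s_0})=\ell(\phi)^{s_0+1}x^{-s_0}.\]
If $x=\ell(\phi)$, the supremum is attained exactly at the solutions on the line $\Re u=x$.
\end{lemma}
\begin{proof}
All solutions have the same modulus, and their arguments are those numbers $(\arg\phi+2\pi j)/(s_0+1)$ which lie in $(-\frac\pi2,\frac\pi2)$. This proves the first assertion.

On the line, $\Re(\phi u^{-s_0})$ tends to zero at infinity, so its supremum is nonnegative. If it is positive, it is attained at a critical point. There $b=\phi u^{-s_0-1}$ is real and the value is $bx$, so $b>0$. Then $L=b^{1/(s_0+1)}u$ is a solution, and the value equals $(\Re L)^{s_0+1}x^{-s_0}$. Conversely, each solution $L$ gives this value at $u=xL/\Re L$. When $x=\ell(\phi)$ the maximum is $x$, which corresponds to $b=1$.
\end{proof}

All our lower bounds for $Q_n(z)$ come from the following estimate.

\begin{lemma}\label{abel}
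For fixed $B>0$, as $y\to0$,
\[\ln\sum_{n=1}^\infty\exp\Big(\frac{s_0+1}{s_0}B\lambda_n-ny\Big)\le\Big(\frac{B^{s_0+1}}{s_0}+o(1)\Big)V(y).\]
\end{lemma}
\begin{proof}
Put $B_1=(s_0+1)B/s_0$ and $v=y/y_n$. The exponent is $(B_1-v)\lambda_n$, and $\lambda_n=V(y/v)$. If $v\ge2B_1$, the exponent is at most $-ny/2$, so these terms sum to $O(1/y)$. There are $O(V(y)/y)$ other terms. For them $\lambda_n=(v^{s_0}+o(1))V(y)$ uniformly, and $v^{s_0}(B_1-v)\le B^{s_0+1}/s_0$.
\end{proof}

\subsection{Proof of Theorem \ref{Saddle}}
(a) Let $x>\Lambda(z)$. By Lemmas \ref{local} and \ref{line}, we have $\ln|P(z,q)|\le(x/s_0+o(1))\lambda_n$ on the circle $|q|=e^{-xy_n}$. There $|q|^{-n}=e^{x\lambda_n}$, so Cauchy's inequality gives the upper bound.

Now suppose that $Q_n(z)\ll\exp(\frac{s_0+1}{s_0}B\lambda_n)$ with $0<B<\Lambda(z)$. By Lemma \ref{abel}, $\ln|P(z,q)|\le(B^{s_0+1}/s_0+o(1))V(y)$ on $|q|=e^{-y}$. Choose a saddle $(\theta,L)$ with $\Re L=\Lambda(z)$, and let $u=L/\Re L$. Lemma \ref{local} gives $\Re f_\theta(z,yu)\sim\Lambda(z)^{s_0+1}V(y)/s_0$, a contradiction.

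(b) For each $\theta$ put
\[H_n(u)=\frac{f_\theta(z,y_nu)}{\lambda_n}+u,\qquad H(u)=\frac{\Phi_\theta(z)}{s_0u^{s_0}}+u.\]
By Lemma \ref{local}, $H_n\to H$ locally uniformly in $(z,u)$, and the same holds for the derivatives in $u$. At a saddle,
\[H(L)=\frac{s_0+1}{s_0}L,\qquad H'(L)=0,\qquad H''(L)=\frac{s_0+1}{L}.\]
The saddles with $\Re L\ge\epsilon$ of the points $z\in X$ form a compact family involving finitely many $\theta$. By Rouch\'e's theorem, for large $n$ the function $H_n'$ has exactly one zero $u_n$ in a small disk of fixed radius about $L$, and $u_n-L\to0$ uniformly. This defines $w_n=y_nu_n$, and
\begin{equation}\label{Tn}
T_n(\theta,L)=\frac{e(-n\theta)y_ne^{\lambda_nH_n(u_n)}}{\sqrt{2\pi\lambda_nH_n''(u_n)}},\qquad \frac{\ln|T_n(\theta,L)|}{\lambda_n}=\frac{s_0+1}{s_0}\Re L+o(1).
\end{equation}

We must show that $\lambda_n|Q_n-\sum T_n|/\max|T_n|$ is bounded on $X$ for large $n$. By compactness it suffices to do so along an arbitrary sequence of pairs $(n,z)$ with $n\to\infty$ and $z\to z_*\in X$. Let $x=\Lambda(z_*)$, and let $H_*$ be the function $H$ for $z_*$, so that $H_n\to H_*$. Call a quantity \emph{negligible} if it is $O(\exp((\frac{s_0+1}{s_0}x-\eta)\lambda_n))$ for some $\eta>0$.

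There is at least one saddle $(\theta,u_*)$ of $z_*$ with $\Re u_*=x$. Since $u\mapsto u^{s_0+1}$ is locally biholomorphic, each such saddle is approached by exactly one saddle of $z$. Call these saddles of $z$ \emph{leading}. The real parts of the other saddles of $z$ stay below $x$ by a fixed amount. By \eqref{Tn} their terms are negligible, and every negligible quantity is $O(\lambda_n^{-1}\max|T_n|)$.

Apply Cauchy's formula on $|q|=e^{-xy_n}$. Take $F$ and $K$ from Lemma \ref{local}b) with $x^{s_0+1}/(4s_0)$ in place of $\epsilon$. Then $F$ contains the $\theta$ of every leading saddle. Fix $K_1\ge2\pi Kx$ larger than every $|L_\theta(z_*)|$. The major arcs are
\[q=e(\theta)e^{-y_nu},\qquad\theta\in F,\quad\Re u=x,\quad|\Im u|\le K_1,\]
and they are disjoint for large $n$. Off them $|\ln P|\le x\lambda_n/(2s_0)$, so the rest of the circle is negligible. The arc at $\theta$ contributes
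\[\frac{e(-n\theta)y_n}{2\pi i}\int_{x-iK_1}^{x+iK_1}e^{\lambda_nH_n(u)}du.\]
By Lemma \ref{line}, $\Re H_*\le\frac{s_0+1}{s_0}x$ on this segment, with equality exactly at the points $u_*$ above. So for any small fixed $\delta>0$, everything outside the segments $[u_*-i\delta,u_*+i\delta]$ is negligible.

Replace each such segment by $[u_n-i\delta,u_n+i\delta]$. The two connecting paths shrink to the points $u_*\pm i\delta$, so they are negligible. On the new segment,
\[H_n(u_n+iv)=H_n(u_n)-\tfrac12H_n''(u_n)v^2+b_nv^3+O(v^4),\]
where $b_n$ is bounded and $H_n''(u_n)$ tends to $(s_0+1)/u_*$, which has positive real part. Moreover, with $C$ independent of $\delta$,
\[e^{\lambda_n(b_nv^3+O(v^4))}=1+\lambda_nb_nv^3+O\big((\lambda_nv^4+\lambda_n^2v^6)e^{C\delta\lambda_nv^2}\big).\]
The odd term integrates to zero against the Gaussian. For small $\delta$, the segment therefore contributes $T_n(\theta,L)(1+O(\lambda_n^{-1}))$, where $(\theta,L)$ is the corresponding leading saddle. This proves (b).

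(c) We use the Mellin expansion of \cite[Section 3]{Pa}, but only for fixed $\theta$. Move the line of integration in $\frac1{2\pi i}\int\Gamma(s)D_\theta(s)w^{-s}ds$ to $\sigma=\sigma_0$. In any sector $|\arg w|\le\frac\pi2-\delta$ this gives
\[g(e(\theta)e^{-w})=\Gamma(s_0)A(\theta)w^{-s_0}+D_\theta(0)+O(|w|^{-\sigma_0}).\]
A rational $\theta$ has finitely many multiples, so we may insert this in \eqref{logP}. Locally uniformly in $(z,u)$,
\[\lambda_nH_n(u)=\lambda_nH(u)+\sum_{l=1}^\infty\frac{D_{l\theta}(0)z^l}l+O(y_n^{-\sigma_0}).\]
By Cauchy's estimates, $u_n-L$ and $H_n''(u_n)-H''(L)$ are $O(y_n^{-\sigma_0}/\lambda_n)$. Hence \eqref{Tn} gives $T_n=M_n(1+O(y_n^{-\sigma_0}))$. Together with (b), this is \eqref{formula}.\qed

\medskip
Theorem \ref{Main} follows from Proposition \ref{Tame} and Theorem \ref{Saddle}.

\subsection{Proof of Corollary \ref{Conj}}
Assumption (5) follows from Proposition \ref{Tame} and Lemma \ref{local}b). If $\Phi_\theta\not\equiv0$, then $\Phi_\theta$ is an open map, because $\Phi_\theta(0)=0$. Hence $\Re L_\theta$ does not vanish identically on $\Omega$, and by (5) the equivalence class of $\theta$ is finite.

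In case (a) there is such a $\theta$, so some $\theta_1$ is not equivalent to $\theta_0$. As $s_0\ge1$, we have $\Re L_{\theta_1}\ge0$. Therefore $\Re L_{\theta_0}>0$ on $R(\theta_0)$.

In case (b), letting $k\to\infty$ shows that $\Re L_{\theta_0}\ge0$ on $R(\theta_0)$. So $\Phi_{\theta_0}$ maps the phase into the closed sector $|\arg\phi|\le(s_0+1)\pi/2<\pi$. It therefore maps the interior of the phase into the interior of this sector, and there $\Re L_{\theta_0}>0$.

In both cases $\Re L_{\theta_0}$ is continuous and positive on $X$, which is (4). Discarding the exponentially smaller terms of \eqref{formula} leaves the formulas of Theorem \ref{Parry}.

For the last assertion, choose $\theta$ maximizing $|A(\theta)|$. For $z\neq0$,
\[|\Phi_\theta(z)|\ge\Gamma(s_0+1)|A(\theta)z|(2-\zeta(2))>0.\]
When $s_0>1$, we have $\ell(\phi)>0$ for every $\phi\ne0$.\qed

\section{Proof of Theorem \ref{Iff}}

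Suppose that $(a_m)$ is tame. Apply Lemma \ref{local}b) with $\epsilon^{s_0+1}/2$ in place of $\epsilon$, and use Cauchy's formula on $|q|=e^{-\epsilon y_n}$. For large $K$ and then large $n$, the integrals in \eqref{HR} come from disjoint arcs, and off these arcs $|P(z,q)|\le e^{\epsilon\lambda_n}=|q|^{-n}$. This proves \eqref{HR}.

For the converse, we sum \eqref{HR} against $q^n$. Fix $\epsilon$ and $F$. Take $K\ge1$ so large that \eqref{HR} holds and $|\Phi_\theta(z)|K^{-s_0}\le s_0\epsilon/2$ for $\theta\in F$ and $|z|\le r$. Let $\mathcal{C}_n$ be the path in \eqref{HR}. By Lemma \ref{local}a) there is $C\ge2\epsilon$ such that $\Re(f_\theta(z,w)+nw)\le C\lambda_n$ on $\mathcal{C}_n$. In particular $Q_n(z)\ll e^{C\lambda_n}$. The same lemma gives
\begin{equation}\label{rays}
|f_\theta(z,v(\epsilon\pm iK))|\le\epsilon V(v)\qquad\text{for small }v>0.
\end{equation}
Choose $M\ge1$ with $CM^{-s_0}\le\epsilon^{s_0+1}$. Let $y$ be small, and let $q=e(\vartheta)e^{-y}$ with $\dist(\vartheta,F)\ge KMy$. Let $N$ be the least integer with $y_N\le My$. Since $\lambda_{n+1}\le\lambda_n+y_{n+1}$, we have $\lambda_N\le V(My)+My$.

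For $\theta\in F$, write $q=e(\theta)e^{-w_0}$ with $2\pi KMy\le|\Im w_0|\le\pi$. On the triangle with vertices $0$ and $y_N(\epsilon\pm iK)$ we have $|1-e^{w-w_0}|\gg y$. Put
\[U_n(w)=\frac{e^{f_\theta(z,w)+n(w-w_0)}}{1-e^{w-w_0}}.\]
For $n\ge N$, the $\theta$-term of \eqref{HR}, multiplied by $q^n$, equals $\frac1{2\pi i}\int_{\mathcal{C}_n}(U_n-U_{n+1})\,dw$. The integrals of $U_{n+1}$ over $\mathcal{C}_n$ and over $\mathcal{C}_{n+1}$ differ by integrals along the two rays in \eqref{rays}, with $y_{n+1}\le v\le y_n$. These are $O(y^{-1}e^{2\epsilon\lambda_n-ny})$.

Up to these errors, the sum over $n\ge N$ telescopes. Moreover $\int_{\mathcal{C}_n}U_n\,dw\ll y^{-1}e^{C\lambda_n-ny}$, which tends to zero as $n\to\infty$. Adding the terms with $n<N$, we obtain
\[P(z,q)\ll\frac1y\Big(e^{C\lambda_N}+\sum_{n=1}^\infty e^{2\epsilon\lambda_n-ny}\Big).\]
By Lemma \ref{abel} and the choice of $M$, for small $y$ we have $\ln|P(z,q)|\le C'\epsilon^{s_0+1}V(y)$ on $|z|\le r$, where $C'$ depends only on $s_0$.

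Carath\'eodory's inequality states that if $f$ is holomorphic on $|z|\le r$, with $f(0)=0$ and $\Re f\le B$, then $|f'(0)|\le2B/r$. Applied to \eqref{logP}, it gives $|g(q)|\le2C'\epsilon^{s_0+1}V(y)/r$. Since $\epsilon$ is arbitrary, this proves (II).\qed

\section{Proof of Theorem \ref{Sharp}}\label{SecSharp}

First let $\gamma<\rho$ and $\theta\in\QZ$. By \eqref{g1} at $\theta$, the quantity $y^{s_0+1}g_1(e(\theta)e^{-y})$ tends to $\Gamma(s_0+1)A(\theta)$. By \eqref{g1} at any other fixed fraction, where $Z\asymp1/y$, it is $O(y^{s_0+1}+y^{\rho-\gamma})$. Hence $A(\theta)=0$.

From now on $\gamma\ge\rho$ and \eqref{range} fails. Then $\beta>\rho$, and at least one of the following holds:
\[\text{(i)}\quad\beta\ge2\rho,\qquad\qquad\text{(ii)}\quad\frac1\beta+\frac1\gamma\le\frac1\rho.\]
We will add to $m^{s_0-1}$ oscillating blocks which change none of the residues. For $\psi\in C_c^\infty(0,\infty)$ supported in $[1/C_0,C_0]$, put
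\[W(x,\vartheta,s)=\sum_{m=1}^\infty\psi(m/x)m^{s_0-1-s}e(m\vartheta).\]
The following lemma is proved at the end of the section.

\begin{lemma}\label{blocks}
Let $\sigma$ range over a bounded interval containing $\sigma_0$, and let $T\ge1$ and $|t|\le T$.

a) If $x\|\vartheta\|\ge C_0T$, then $W(x,\vartheta,s)\ll_Nx^{s_0-\sigma}(x\|\vartheta\|)^{-N}$ for every integer $N\ge2$.

b) Let $x_j\ge1$, $x_{j+1}\ge2x_j$, $\delta>0$ and $Y\ge1$. Suppose that
\begin{equation}\label{far}
x_j\|\vartheta_j\|\ge C_0T(x_j/Y)^\delta\qquad\text{whenever }x_j\ge Y.
\end{equation}
Then $E(s)=\sum_jW(x_j,\vartheta_j,s)$ converges uniformly, $E(s)\ll Y^{s_0+|\sigma|}$, and
\[\frac1T\int_{-T}^T|E(\sigma_0+it)|\,dt\ll T^{-\frac12}(Y^\rho+T^\gamma).\]
If $\gamma>1$ and $T=1+|t|$, the last bound holds for $|E(\sigma_0+it)|$ itself. The implied constants do not depend on $T$, $Y$ or the $\vartheta_j$.
\end{lemma}

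Consider first the sequence $m^{s_0-1}$. Choose $\psi$ with $\sum_{j\ge0}\psi(v/2^j)=1$ for $v\ge1$. For $k\ge2$, apply the lemma with $x_j=2^j$, $\vartheta_j=h/k$, $\delta=1$ and $Y=C_0kT$. It shows that $D_{h/k}$ is entire and satisfies (3), (3b) and, when $\gamma>1$, the pointwise bound of Theorem \ref{Sharp}. For $k=1$ we have $D_0(s)=\zeta(s+1-s_0)$, which has polynomial growth. It equals $D_{1/2}(s)/(2^{s_0-s}-1)$, and the denominator has modulus at least $2^\rho-1$ on $\sigma=\sigma_0$. So the same bounds hold for $k=1$. The residues are $A(0)=1$ and $A(\theta)=0$ for $\theta\ne0$.

Now we construct the example. Let $\kappa_0=\cos^{s_0+1}(\frac{\pi}{2s_0+2})<1$. Choose an integer $J\ge2$ and a new function $\psi$, with $0\le\psi<1$, such that
\[\kappa=\frac{1-1/J}{\Gamma(s_0)}\int_0^\infty\psi(v)v^{s_0-1}e^{-v}dv>\kappa_0.\]
Let $x_j=2^{j^2}$ for $j\ge j_0$, where $j_0$ is so large that the functions $\psi(\cdot/x_j)$ have disjoint supports. In case (i) put $\theta_j=\sqrt2$. In case (ii) put $\theta_j=x_j^{-b}$, where $b=\rho/\beta$. Let $\mathcal{F}(v)=\sum_{|l|<J}(1-|l|/J)e(lv)\ge0$ be the Fej\'er kernel, and define
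\[a_m=m^{s_0-1}\Big(1+\sum_j\psi(m/x_j)\big(\mathcal{F}(m\theta_j+\tfrac14)-1\big)\Big).\]
Then $a_m>0$ and $a_m\asymp m^{s_0-1}$. The series $D_{h/k}$ differs from that of $m^{s_0-1}$ by a fixed linear combination of series $E(s)$, with $\vartheta_j=h/k+l\theta_j$ and $0<|l|<J$.

In case (i), $\|\vartheta_j\|\ge\|kl\sqrt2\|/k\gg k^{-2}$. So \eqref{far} holds with $\delta=1$ and $Y$ a constant multiple of $k^2T$.

In case (ii), take $\delta=1-b\ge\rho/\gamma$ and
\[Y=\max\big((2Jk)^{1/b},(C_0T)^{1/\delta}\big).\]
If $x_j\ge Y$, then $|l|\theta_j\le1/(2k)$, so $\|\vartheta_j\|\ge\theta_j$ both for $k=1$ and for $k\ge2$. Hence $x_j\|\vartheta_j\|\ge x_j^\delta\ge C_0T(x_j/Y)^\delta$, which is \eqref{far}.

In both cases $Y^\rho\ll k^\beta T^\gamma$, and each $E(s)$ is entire. So $(a_m)$ satisfies (1), (2), (3a), (3b), and the pointwise bound when $\gamma>1$. Its residues are those of $m^{s_0-1}$, and therefore
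\[\Phi_{h/k}(z)=\Gamma(s_0+1)k^{-s_0-1}Li_{s_0+1}(z^k),\qquad Li_s(z)=\sum_{l\ge1}\frac{z^l}{l^s}.\]
For small $r>0$, it follows that a neighborhood of $ir$ lies in $R(0)$, that (4) and (5) hold there, and that
\begin{equation}\label{predicted}
\Lambda(ir)^{s_0+1}/s_0=\Gamma(s_0)\kappa_0r+O(r^2).
\end{equation}

Next we evaluate $g$ at $q_j=e(\theta_j)e^{-1/x_j}$. The blocks other than the $j$-th contribute $o(x_j^{s_0})$, because $x_{j+1}/x_j\to\infty$. For each fixed $l\ne0$ we have $x_j\|l\theta_j\|\to\infty$. By Lemma \ref{blocks}a), with the weight $\psi(v)e^{-v}$, every frequency in the $j$-th block except $l=-1$ therefore contributes $o(x_j^{s_0})$. The same holds for $\sum m^{s_0-1}q_j^m$, as one sees by approximating $1$ with compactly supported weights. The frequency $l=-1$ gives a Riemann sum, so
\[g(q_j)=(-i\kappa\Gamma(s_0)+o(1))x_j^{s_0}.\]
Since $g(q_j^l)\ll x_j^{s_0}$ for all $l\ge1$, equation \eqref{logP} gives, for $|z|\le\frac12$ and some constant $C$,
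\[\liminf_{j\to\infty}x_j^{-s_0}\ln|P(z,q_j)|\ge\Gamma(s_0)\kappa\Im z-C|z|^2.\]
For small $r$, by \eqref{predicted} and $\kappa>\kappa_0$, the right side exceeds $\Lambda(z)^{s_0+1}/s_0$ at $z=ir$. By continuity it does so on a closed disk $X$ about $ir$.

For $z\in X$, choose $B>\Lambda(z)$ such that the right side still exceeds $B^{s_0+1}/s_0$. By Lemma \ref{abel}, the bound $Q_n(z)\ll\exp(\frac{s_0+1}{s_0}Bn^{s_0/(s_0+1)})$ is impossible. This proves the theorem.\qed

\subsection{Proof of Lemma \ref{blocks}}
a) By Poisson summation,
\[W(x,\vartheta,s)=x^{s_0-s}\sum_{\nu\in\mathbb{Z}}\int_0^\infty\psi(v)v^{s_0-1-\sigma}e^{i(2\pi\xi_\nu v-t\ln v)}dv,\qquad\xi_\nu=x(\vartheta+\nu).\]
On the support of $\psi$ we have $|t/v|\le C_0T\le|\xi_\nu|$. So the phase has derivative at least $|\xi_\nu|$ in modulus, and its higher derivatives are $O(|\xi_\nu|)$. Integrating by parts $N$ times bounds each integral by $O(|\xi_\nu|^{-N})$. Summing over $\nu$ gives a).

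b) By a) with $N$ large, the terms with $x_j\ge Y$ converge uniformly, and their sum is $O(Y^{s_0-\sigma}T^{-1})$. The other terms are trivially $O(x_j^{s_0+|\sigma|})$, which gives $E(s)\ll Y^{s_0+|\sigma|}$.

The mean value theorem for Dirichlet polynomials \cite{MV} states that
\[\int_{-T}^T\Big|\sum_{m\le M}b_mm^{-it}\Big|^2dt\ll(T+M)\sum_{m\le M}|b_m|^2.\]
With the Cauchy--Schwarz inequality it gives
\[\frac1T\int_{-T}^T|W(x,\vartheta,\sigma_0+it)|\,dt\ll x^\rho T^{-\frac12}+x^{\rho-\frac12}.\]
Summed over $x_j<Y$, the first term gives $O(Y^\rho T^{-1/2})$. The second term exceeds the first only when $x_j<T$. Since $\gamma\ge\rho$ and $\gamma>\frac12$, its sum over those $j$ is $O(T^{\gamma-1/2})$.

For the pointwise bound, let $T=1+|t|$. The second derivative test of van der Corput \cite[Theorem 5.9]{Ti} bounds $\sum e(m\vartheta)m^{-it}$, over any subinterval of $[x/C_0,C_0x]$, by $O(xT^{-1/2}+T^{1/2})$. By partial summation,
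\[W(x,\vartheta,\sigma_0+it)\ll x^\rho T^{-\frac12}+x^{\rho-1}T^{\frac12}.\]
Again the second term matters only for $x_j<T$, and for $\gamma>1$ its sum over those $j$ is $O(T^{\gamma-1/2})$.\qed

\begin{thebibliography}{99}

\bibitem{BG} R.~P. Boyer and W.~M.~Y. Goh, \emph{Partition polynomials: asymptotics and zeros}, arXiv:0711.1373.

\bibitem{BP} R.~P. Boyer and D. Parry, \emph{Zero attractors of partition polynomials}, arXiv:2111.12226.

\bibitem{BCFR} W. Bridges, W. Craig, A. Folsom, and L. Rolen, \emph{Zeros of hook polynomials and related questions}, SIGMA \textbf{21} (2025), 026.

\bibitem{BFG} W. Bridges, J. Franke, and T. Garnowski, \emph{Asymptotics for the twisted eta-product and applications to sign changes in partitions}, arXiv:2111.04183.

\bibitem{Ci} A. Ciolan, \emph{Equidistribution and inequalities for partitions into powers}, arXiv:2002.05682.

\bibitem{DT} G. Debruyne and G. Tenenbaum, \emph{The saddle-point method for general partition functions}, arXiv:2004.05227.

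\bibitem{GSE} B.~L. Granovsky, D. Stark, and M. Erlihson, \emph{Meinardus' theorem on weighted partitions: extensions and a probabilistic proof}, arXiv:math/0701584.

\bibitem{Me} G. Meinardus, \emph{Asymptotische Aussagen \"uber Partitionen}, Math. Z. \textbf{59} (1954), 388--398.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{OY} A. Onggarbay and D. Yeliussizov, \emph{Asymptotics for generalized integer partitions}, arXiv:2611.24595.

\bibitem{Pa} D. Parry, \emph{A polynomial variation of Meinardus' theorem}, arXiv:1401.1886.

\bibitem{RS} K.~F. Roth and G. Szekeres, \emph{Some asymptotic formulae in the theory of partitions}, Quart. J. Math. Oxford (2) \textbf{5} (1954), 241--259.

\bibitem{Ti} E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

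\bibitem{Va} R.~C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Wr} E.~M. Wright, \emph{Asymptotic partition formulae II. Weighted partitions}, Proc. London Math. Soc. (2) \textbf{36} (1934), 117--141.

\end{thebibliography}

\end{document}
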